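\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{Lemma}[Definition]{Lemma}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\Bbbk}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\Be}{\mathbf{e}}
\newcommand{\tA}{\widetilde{A}}
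\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dec}{dec}

\title[Defining relations of TGWAs]{Defining relations of twisted generalized Weyl algebras associated to Cartan matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hartwig attached a twisted generalized Weyl algebra to each symmetric generalized Cartan matrix $C$. He conjectured that the quantum Serre relations generate its defining ideal, and that $U_q(\mathfrak{n}_\pm)$ embed in it. We settle both statements for every $C$, every $q$ and every field. The first holds only in types $A_2$ and $(A_1)^n$, and the second holds exactly when all components of $C$ have type $A_1$ or $A_2$. When the Dynkin diagram has no cycles, we use the tensor product of Hartwig and Rosso to obtain the missing relations from rank two. In that case the algebra is finitely presented if and only if all entries of $C$ are at least $-2$.
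\end{abstract}
\maketitle

\section{Introduction}

\emph{Twisted generalized Weyl algebras (TGWAs)} were introduced by Mazorchuk and Turowska \cite{MT} as a higher rank version of Bavula's generalized Weyl algebras \cite{Bav}. They include quantized Weyl algebras \cite{FH1} and certain primitive quotients of enveloping algebras \cite{HS}. A TGWA is built in two steps. One first adjoins generators $X_i,Y_i$ to a base ring $R$, with relations depending on automorphisms $\si_i$ and elements $t_i$ of $R$. One then divides by the largest graded ideal $\CI$ that meets $R$ trivially. The second step is not explicit, and finding generators of $\CI$ is the problem of presenting the algebra.

Kac--Moody algebras are defined by the same two steps, and in the symmetrizable case the Serre relations generate the corresponding ideal \cite{GK}. With this analogy in view, Hartwig \cite{H} constructed a TGWA $\CT_{q,\mu}(C)$ for every symmetric generalized Cartan matrix $C=(a_{ij})$ and showed that the quantum Serre relations hold in it. He conjectured that
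\begin{enumerate}[(C1)]
\item the quantum Serre relations generate $\CI$ \cite[\S 5]{H};
\item the resulting maps $\varphi_\pm:U_q(\mathfrak{n}_\pm)\to\CT_{q,\mu}(C)$ are injective \cite[\S 1]{H}.
\end{enumerate}
He proved this in type $A_2$ \cite[\S 6]{H}, and TGWAs of type $(A_1)^n$ were presented by Futorny and Hartwig \cite[Thm.~4.1]{FH1}. We know of no earlier presentation of $\CT_{q,\mu}(C)$ in any other type.

Our tool comes from \cite{HR1,HR2}. There Hartwig and Rosso showed that $X_i\mapsto X_i\otimes X_i$, $Y_i\mapsto Y_i\otimes Y_i$ maps the algebra with parameter $tt'$ to the tensor product over $R$ of the algebras with parameters $t$ and $t'$, and they used this to multiply weight modules. We apply the same map to the homogeneous components of the algebra itself. The parameter of $\CT_{q,\mu}(C)$ has one factor for each pair of indices. If the Dynkin diagram has no cycles, each component of nonnegative degree turns out to be the whole tensor product of its rank two factors, so its relations can be found one factor at a time.

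The conjecture is settled in Theorem \ref{thm:conj}. Statement (C1) is true precisely in types $A_2$ and $(A_1)^n$, and (C2) is true precisely when every component has type $A_1$ or $A_2$.

Theorem \ref{thm:main} supplies the relations that (C1) misses. It presents $\CT_{q,\mu}(C)$ for every diagram without cycles, with a restriction on $q$ only when some $a_{ij}\le-3$. For such diagrams, and for all $q$, the algebra is finitely presented if and only if $a_{ij}\ge-2$ for all $i,j$. In rank two this says that $C$ is of finite or affine type. As far as we know, it had not been observed that a TGWA over a polynomial ring can fail to be finitely presented. For simply laced trees, in particular for types $A$, $D$ and $E$, the relations take the short form given in Corollary \ref{cor:ADE}.

The sections are arranged as follows.
\begin{itemize}
\item Section \ref{sec:background} contains the definitions.
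\item Section \ref{sec:tensor} decomposes the homogeneous components as tensor products and reduces the problem to rank two.
\item Section \ref{sec:rank-two} finds the relations in rank two.
\item Section \ref{sec:presentation} assembles the presentation.
\item Section \ref{sec:conj} decides (C1) and (C2).
\end{itemize}

\subsection{Future Directions}
Theorem \ref{thm:conj} and Theorem \ref{thm:main}(a) hold for all diagrams, but we do not obtain a presentation when the diagram contains a cycle. We also leave open whether $\CT_{q,\mu}(C)$ is finitely presented when there is a cycle and all $a_{ij}\ge-2$. The first such case is $A_2^{(1)}$.

\section{Background and Notation}\label{sec:background}

Throughout, $\K$ is an arbitrary field, $n\ge2$, and $\Be_1,\ldots,\Be_n$ is the standard basis of $\Z^n$.

\subsection{Twisted generalized Weyl algebras}

\begin{Definition}[\cite{MT,H}]
Let $R$ be a commutative $\K$-algebra which is a domain, $\si_1,\ldots,\si_n$ commuting automorphisms of $R$, $t_1,\ldots,t_n\in R$ nonzero, and $\mu_{ij}=\mu_{ji}\in\K^\times$. Let $\tA$ be generated over $R$ by $X_i,Y_i$, with relations
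\[
X_ir=\si_i(r)X_i,\quad Y_ir=\si_i^{-1}(r)Y_i,\quad Y_iX_i=t_i,\quad X_iY_i=\si_i(t_i),\quad X_iY_j=\mu_{ij}Y_jX_i
\]
for $r\in R$ and $i\neq j$. It is $\Z^n$-graded by $\deg X_i=\Be_i=-\deg Y_i$. Let $\CI$ be the sum of the graded ideals whose degree zero component vanishes. The associated \emph{TGWA} is $A=\tA/\CI$.
\end{Definition}

We assume the consistency equations
\begin{equation}\label{eq:cons}
\si_i\si_j(t_it_j)=\mu_{ij}^2\,\si_i(t_i)\si_j(t_j),\qquad t_j\,\si_i\si_k(t_j)=\si_i(t_j)\si_k(t_j)\qquad(i,j,k\text{ distinct}).
\end{equation}
Then $R\to A$ is injective \cite{FH2}, and a product of nonzero homogeneous elements of $A$ is nonzero \cite[Prop.~3.1]{H}. Both $\tA$ and $A$ have an anti-involution $\ast$ that fixes $R$ and exchanges $X_i$ with $Y_i$.

For a word $w=i_1\cdots i_s$ in the letters $1,\ldots,n$ we put $X_w=X_{i_1}\cdots X_{i_s}$ and $\deg w=\deg X_w$. The following fact is standard.

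\begin{Lemma}\label{lem:span}
If $u,u'\in\N^n$ have disjoint supports, then $\tA_{u-u'}$ is spanned over $R$ by the elements $X_{w'}^\ast X_w$ with $\deg w=u$ and $\deg w'=u'$.
\end{Lemma}

\begin{proof}
If a monomial contains both $X_i$ and $Y_i$ for some $i$, choose such a pair at minimal distance. Between the two, every $X$ commutes with every $Y$ up to a scalar. We can therefore move these $X$'s out past $Y_i$ and these $Y$'s out past $X_i$, after which the pair multiplies to an element of $R$. When no such pair remains, move all the $Y$'s to the left.
\end{proof}

\subsection{The algebras associated to Cartan matrices}

Let $C=(a_{ij})$ be a symmetric generalized Cartan matrix and let $q\in\K^\times$. For a pair $e=\{i,j\}$ put $d_e=-a_{ij}$. The \emph{diagram} $\Ga$ is the simple graph on $\{1,\ldots,n\}$ whose edges are the pairs with $d_e>0$. Define the $q$-binomial coefficients by
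\[
\chi_d(x)=\prod_{s=0}^{d}(x-q^{d-2s})=\sum_{s=0}^{d+1}(-1)^s\qbin{d+1}{s}x^{d+1-s}.
\]

\begin{Definition}[{\cite[\S 5]{H}}]
For each pair $e=\{i<j\}$ let $V_e$ be a vector space of dimension $d_e+1$. Equip it with an operator $\theta_e$ that has characteristic polynomial $\chi_{d_e}$ and a cyclic vector $H_{ij}$. Put $S_e=\Sym V_e$ and $R=\bigotimes_eS_e$. On $V_e$, let $\si_j$ act by $\mu_{ij}\theta_e$, let $\si_i$ act by $\mu_{ij}\theta_e^{-1}$, and let the other $\si_l$ act trivially. Put $H_{ji}=\si_j^{-1}(H_{ij})$ and $t_i=\prod_{l\ne i}H_{il}$. These data satisfy \eqref{eq:cons}, and their TGWA is $\CT_{q,\mu}(C)$.
\end{Definition}

From now on $A=\CT_{q,\mu}(C)$. Since $\tA$ is a finitely presented $\K$-algebra, $A$ is finitely presented if and only if $\CI$ is finitely generated as a two-sided ideal. The \emph{Serre elements} are
\[
\mathsf{S}_{ij}=\sum_{s=0}^{d+1}(-1)^s\qbin{d+1}{s}X_i^{d+1-s}X_jX_i^s,\qquad i\ne j,\quad d=-a_{ij}.
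\]
They vanish in $A$ \cite[Thm.~5.2]{H}. Statement (C1) says that the $\mathsf{S}_{ij}$ and $\mathsf{S}_{ij}^\ast$ generate $\CI$. Let $F=\K\langle X_1,\ldots,X_n\rangle$ and $U^+=U_q(\mathfrak{n}_+)=F/(\mathsf{S}_{ij})$. Because of $\ast$, statement (C2) is equivalent to the injectivity of $\varphi_+:U^+\to A$.

Let $\CF=R\otimes F$, with multiplication determined by $X_lr=\si_l(r)X_l$, and let $\CK$ be the kernel of $\CF\to A$. For $e=\{i,j\}$ put
\[
F^e=\K\langle X_i,X_j\rangle,\qquad \CF^e=S_e\otimes F^e,\qquad \CK^e=\CK\cap\CF^e.
\]
For a graded ideal $\CL$ of such an algebra, we write $\dec\CL=\sum_l(X_l\CL+\CL X_l)$, where $X_l$ runs over the generators of that algebra. By induction on the degree, homogeneous elements generate $\CL$ if and only if they span $\CL/\dec\CL$ over the coefficient ring.

\section{Tensor products and homogeneous components}\label{sec:tensor}

Fix a pair $e=\{i<j\}$ and put $p_c=\theta_e^{\,c}(H_{ij})$ for $c\in\Z$. Any $d_e+1$ consecutive $p_c$ form a basis of $V_e$, and the linear relations among the $p_c$ in any interval of indices are spanned by those of the form
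\begin{equation}\label{eq:rec}
\sum_{s=0}^{d_e+1}(-1)^s\qbin{d_e+1}{s}p_{c-s}=0.
\end{equation}

\begin{Definition}
For a word $w$, let $w|e$ be the word obtained by deleting the letters not in $e$. Read $w|e$ from left to right as a walk on $\Z$ starting at $0$, where $j$ is a step up and $i$ is a step down. We call $[c,c+1]$ the \emph{segment} $c$, and $p_c$ its \emph{label}. If the walk crosses the segment $c$ exactly $n_c$ times, put
\[
m_e(w)=\prod_{c\in\Z}p_c^{\lfloor n_c/2\rfloor},\qquad\qquad m(w)=\prod_em_e(w).
\]
If $\deg w=v$, then $m_e(w)\in\Sym^{\min(v_i,v_j)}V_e$.
\end{Definition}

\begin{Proposition}\label{prop:model}
For $v\in\N^n$ there is an injective map of left $R$-modules $A_v\to R$ with $X_w\mapsto m(w)$. Thus $\CK_v=\{\sum r_wX_w\mid\sum r_wm(w)=0\}$.
\end{Proposition}

\begin{proof}
Let $i<j$ and $s\ge1$. Evaluating $X_iX_j^sY_iX_i$ in two ways gives $X_iX_j^st_i=\mu_{ij}^s\si_i(t_i)X_j^sX_i$. Write $t_i=H_{ij}t'$, so that $\si_j(t')=t'$. Moving the coefficients to the left, we get
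\begin{equation}\label{eq:exch}
\si_i(t')\big(p_{s-1}X_iX_j^s-p_{-1}X_j^sX_i\big)=0\quad\text{in }\tA.
\end{equation}
Hence $p_0X_iX_j=p_{-1}X_jX_i$ in $A$. If $x,y$ are words and the walk of $x|e$ ends at $c$, it follows that
\[
p_cX_{xijy}=p_{c-1}X_{xjiy}.
\]
By definition we also have $p_c\,m(xijy)=p_{c-1}\,m(xjiy)$. So the element $m(w)^{-1}X_w$ of $\operatorname{Frac}(R)\otimes_RA_v$ is the same for all words $w$ of degree $v$. The claim follows, because $A_v$ is torsion-free and is spanned by the nonzero elements $X_w$.
\end{proof}

\begin{Remark}
We have $t=\prod_et^e$, where $t^e_i=H_{ij}$, $t^e_j=H_{ji}$, and $t^e_l=1$ for $l\notin e$. For $\mu=1$, the formula $m=\prod_em_e$ expresses in coordinates the map $A(t)\to\bigotimes_eA(t^e)$ of \cite[Thm.~3.3]{HR1}, with the tensor product taken over $R$. Lattice paths were used to study rank two TGWAs in \cite{H2}.
\end{Remark}

The next result lets us pass between $\CI$ and $\CK$ in both directions. Since $n\ge2$, the $t_i$ have no constant term. So there is a surjective homomorphism $\ep:\tA\to F$ which fixes the $X_l$ and kills the $Y_l$ and all $V_e$.

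\begin{Proposition}\label{prop:I-and-K}\phantom{x}
\begin{enumerate}[{\rm (a)}]
\item If $G$ generates the ideal $\CK$, then $G\cup G^\ast$ generates $\CI$.
\item $\ep(\CI)=\CK\cap F$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) Let $B$ be the quotient of $\tA$ by $G\cup G^\ast$. By Lemma \ref{lem:span}, the surjection $B\to A$ is bijective in all degrees belonging to $\N^n$ or $-\N^n$. If $u,u'\in\N^n$ have disjoint supports, the same lemma gives surjections
\[
A_{-u'}\otimes_RA_u\longrightarrow B_{u-u'}\longrightarrow A_{u-u'}.
\]
Let $J_u\subset R$ be the ideal generated by the $m(w)$ with $\deg w=u$. By Proposition \ref{prop:model} and $\ast$, the first term is $J_{u'}\otimes_RJ_u$. The generators of $J_u$ involve only those $V_e$ with $e$ inside the support of $u$. So $J_u$ and $J_{u'}$ are extended from polynomial rings in disjoint sets of variables, and $J_{u'}\otimes_RJ_u\simeq J_{u'}J_u$ is torsion-free of rank one. The composite map is $R$-linear up to an automorphism of $R$, and its target is nonzero and torsion-free. Hence it is injective, and $B=A$.

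(b) The inclusion $\CK\cap F\subset\ep(\CI)$ is clear, and $\ep$ kills the degrees outside $\N^n$. For $v\in\N^n$, an element of $\CI_v$ has the form $\sum r_wX_w$ with $\sum r_wm(w)=0$. The $m(w)$ are homogeneous polynomials of equal degree, so $\sum\ep(r_w)m(w)=0$.
\end{proof}

If $d_e=0$, then $\theta_e=1$ and $m_e(w)$ depends only on $\deg w$. Let $P$ be the quotient of $F$ by the commutators $[X_i,X_j]$ with $a_{ij}=0$, and let $\CP=R\otimes P$ be the corresponding quotient of $\CF$. A basis of $P$ is given by the words up to interchanging consecutive letters that are not adjacent in $\Ga$. The following lemma is known in the theory of partially commutative monoids, see \cite{DR}. Cycles obstruct surjectivity in a similar way for the multiquiver algebras of Hartwig and Serganova \cite{HS}.

\begin{Lemma}\label{lem:words}
Let $\Ga$ be a forest and $v\in\N^n$. Then $X_w\mapsto\bigotimes_eX_{w|e}$ is an isomorphism
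\[
P_v\longrightarrow\bigotimes_{e\text{ an edge}}F^e_v,
\]
where $F^e_v$ is the component of $F^e$ of degree $(v_i,v_j)$.
\end{Lemma}

\begin{proof}
We show that the map is a bijection between bases. Suppose that $w|e=w'|e$ for all edges $e$, and that $w$ begins with $l$. Then no neighbor of $l$ precedes the first $l$ in $w'$. We move that $l$ to the front and use induction on the length.

For surjectivity we use induction on the number of vertices. Remove a vertex $i$ with at most one neighbor, and choose a word for the remaining forest. If $i$ has a neighbor $j$, insert the letters $i$ before, between and after the letters $j$, as the given word for $\{i,j\}$ prescribes. Otherwise insert them anywhere.
\end{proof}

\begin{Definition}\label{def:ext}
Let $\Ga$ be a forest, $e$ an edge, and $r\in\CK^e$ homogeneous. An \emph{extension} of $r$ is an element of some $\CP_v$ that corresponds under Lemma \ref{lem:words} to
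\[
r\otimes\bigotimes_{f\ne e}X_{w_f}
\]
for words $w_f$. For an edge $f\ne e$ in the component of $e$, its \emph{outer letter} is the endpoint farther from $e$. The extension is \emph{reduced} if $v$ is supported on the component of $e$ and, for every such $f$ with outer letter $k$, the word $w_f$ neither begins nor ends with $k$ and does not contain $k^{d_f+1}$.
\end{Definition}

In a reduced extension, $v_k\le d_fv_l$ whenever $f=\{l,k\}$ has outer letter $k$. Therefore each $r$ has only finitely many reduced extensions.

\begin{Proposition}\label{prop:glue}
Let $\Ga$ be a forest, and for each edge $e$ let $G_e$ be a set of homogeneous generators of $\CK^e$. Then the kernel $\CL$ of $\CP\to A$ is generated by the reduced extensions of the elements of the sets $G_e$.
\end{Proposition}

\begin{proof}
Let $S_0$ be the tensor product of the $S_e$ with $d_e=0$. By Lemma \ref{lem:words}, $\CP_v=S_0\otimes\bigotimes_e\CF^e_v$, with $e$ running over the edges. Up to a fixed nonzero factor from $S_0$, the map $m$ is the tensor product over $\K$ of the identity of $S_0$ and the maps $m_e:\CF^e_v\to S_e$. The kernel of a tensor product of linear maps is spanned by the tensors that have some factor in the corresponding kernel. So $\CL$ is the $R$-span of all extensions.

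Apply Lemma \ref{lem:words} to the forest $\Ga-e$ obtained by deleting the edge $e=\{i,j\}$. It shows that the words $w_f$, $f\ne e$, are the projections of one word $u$ of degree $v$, unique up to the interchanges allowed by $\Ga-e$. We write the extension as $r[u]$. Comparing projections, we find
\begin{equation}\label{eq:peel}
r[lu]=X_l\cdot r[u]\quad(l\notin e),\qquad\qquad(X_ir)[iu]=X_i\cdot r[u],
\end{equation}
and likewise for $j$ and for multiplication on the right. We now make three reductions modulo $\dec\CL$.

\emph{Step 1. Extensions of elements of $\dec\CK^e$ lie in $\dec\CL$.} By symmetry it is enough to consider $(X_ir)[u]$. The vertices $i$ and $j$ lie in different components of $\Ga-e$, and we may assume that $u$ begins with a letter from the component of $i$. One of the two formulas \eqref{eq:peel} then applies. Consequently we only need extensions of elements $r\in G_e$.

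\emph{Step 2. Suppose that some $w_f$ begins or ends with its outer letter $k$, or that $u$ contains a letter outside the component of $e$. Then $r[u]\in\dec\CL$.} Say that $w_f$ begins with $k$, and let $T$ be the component of $k$ in $\Ga-f$. The first letter of $u$ that belongs to $T$ is not adjacent to any earlier letter. So it can be moved to the front, and \eqref{eq:peel} applies. The same argument works at the right end, and when $T$ is another component of $\Ga$.

\emph{Step 3.} Suppose that $f=\{l,k\}$ has outer letter $k$, and that $w_f$ begins and ends with $l$ but contains $k^{d_f+1}$. Then $w_f=x\,l\,k^{d_f+1}\,y$ with $y$ nonempty, so $X_x\mathsf{S}_{kl}X_y\in\dec\CK^f$. By Step 1 for the edge $f$, every tensor with this factor lies in $\dec\CL$. The coefficient of $X_lX_k^{d_f+1}$ in $\mathsf{S}_{kl}$ is $\pm1$. We may therefore replace $w_f$ by a combination of words in which this $l$ stands further to the right, leaving the other factors unchanged. This process terminates, and every remaining extension is either reduced or covered by Step 2.
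\end{proof}

\section{Relations in rank two}\label{sec:rank-two}

In this section we fix $e=\{i<j\}$ with $d=d_e\ge1$. We write $S=S_e$, $\Fa=V_eS$, $U=X_j$ and $D=X_i$, and we identify words with monomials in $U$ and $D$. A degree $v$ is described by the final height $h=v_j-v_i$ of its walks and by $k=\min(v_i,v_j)$.

A segment $c$ \emph{touches} a word $w$ if the walk visits one of its endpoints. We can then insert $UD$ or $DU$ into $w$ so as to cross $c$ two more times. Any word obtained in this way is denoted $w^{(c)}$. It satisfies $m(w^{(c)})=p_c\,m(w)$.

Fix a degree $v$ of length at least two. For $a,b\in\{U,D\}$, let $J_a\subset S$ be the ideal generated by the $m(w)$ for the words of degree $v$ that begin with $a$. Define $J_{ab}$ in the same way from the words that begin with $a$ and end with $b$. For $r=\sum r_ww\in\CK^e_v$ put
\[
\partial r=\sum_{w\text{ begins with }D}r_wm(w)=-\sum_{w\text{ begins with }U}r_wm(w).
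\]

\begin{Lemma}\label{lem:partial}
The map $\partial$ induces an isomorphism of $S$-modules
\begin{equation}\label{eq:Q}
(\CK^e/\dec\CK^e)_v\simeq\frac{J_U\cap J_D}{(J_{UU}\cap J_{DU})+(J_{UD}\cap J_{DD})}.
\end{equation}
\end{Lemma}

\begin{proof}
By Proposition \ref{prop:model}, $\partial$ maps $\CK^e_v$ onto $J_U\cap J_D$. Since $U$ and $D$ can be cancelled in $A$, its kernel is $(U\CK^e+D\CK^e)_v$. For the same reason, $(\CK^eb)_v$ consists of the elements of $\CK^e_v$ all of whose words end with $b$. Its image is $J_{Ub}\cap J_{Db}$.
\end{proof}

\begin{Proposition}\label{prop:small}
For $d=1$, the ideal $\CK^e$ is generated by
\begin{equation}\label{eq:d1}
\mathsf{S}_{ij},\qquad\mathsf{S}_{ji},\qquad p_0DU-p_{-1}UD.
\end{equation}
For $d=2$, it is generated by \eqref{eq:d1} together with
\begin{equation}\label{eq:d2}
p_1DU^2-p_{-1}U^2D,\qquad p_{-2}UD^2-p_0D^2U,\qquad DU^2D-UD^2U.
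\end{equation}
\end{Proposition}

\begin{proof}
All these elements are killed by $m$. We show that their images span \eqref{eq:Q} in every degree. Reflecting the walks exchanges $U$ with $D$ and $p_c$ with $p_{-1-c}$, and it preserves the lists up to sign, so we may assume $h\ge0$. We may also assume $k\ge1$, since for $k=0$ there is only one word.

Define $m$ by the same formula for walks with any starting point. If $a\ne b$, the straight walk from $a$ to $b$ is touched by three consecutive segments, whose labels generate $\Fa$. So the walks from $a$ to $b$ with $|a-b|+2s$ steps generate $\Fa^s$. Removing the first step, we see that the closed walks at $c$ with $2s$ steps generate
\[
L_c^0=S,\qquad L^s_c=(p_{c-1},p_c)\Fa^{s-1}\quad(s\ge1).
\]
Put $\Fa^{-1}=0$. Removing the first and last steps gives $J_D=p_{-1}\Fa^{k-1}$, $J_{DD}=p_{-1}p_h\Fa^{k-2}$, and
\[
\renewcommand{\arraystretch}{1.25}
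\begin{array}{c|cccc}
 & J_U & J_{UU} & J_{DU} & J_{UD}\\ \hline
h=0 & p_0\Fa^{k-1} & p_{-1}p_0\Fa^{k-2} & p_{-1}L_{-1}^{k-1} & p_0L_1^{k-1}\\
h=1 & L_1^k & p_0\Fa^{k-1} & p_{-1}\Fa^{k-1} & p_1\Fa^{k-1}\\
h=2 & \Fa^k & L_1^k & p_{-1}\Fa^{k-1} & p_2\Fa^{k-1}\\
h\ge3 & \Fa^k & \Fa^k & p_{-1}\Fa^{k-1} & p_h\Fa^{k-1}
\end{array}
\]

\emph{Case 1: $h>d$.} Here $J_D=J_{DU}\subset\Fa^k=J_{UU}$, so \eqref{eq:Q} vanishes.

\emph{Case 2: $h=d$.} The numerator of \eqref{eq:Q} is $p_{-1}\Fa^{k-1}$. For $k=1$ it is generated by $\partial\mathsf{S}_{ji}=\pm p_{-1}$. For $k\ge2$ the denominator contains $p_{-1}(p_0,\ldots,p_d)\Fa^{k-2}$, which is the whole numerator.

\emph{Case 3: $h=1$ and $d=2$.} Since $p_{-1},p_0,p_1$ are linearly independent, the numerator is $p_{-1}\big((p_0,p_1)\cap\Fa^{k-1}\big)$. For $k\ge2$ this equals $p_{-1}(p_0,p_1)\Fa^{k-2}$, which lies in the denominator. For $k=1$, the element $p_{-1}p_0$ lies in the denominator, and $p_{-1}p_1=\partial(p_1DU^2-p_{-1}U^2D)$.

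\emph{Case 4: $h=0$.} The numerator is $p_{-1}p_0\Fa^{\max(k-2,0)}$. For $k=1$ it is generated by $\partial(p_0DU-p_{-1}UD)$. If $k\ge2$ and $d=1$, it equals $J_{DD}$, which lies in $J_{UD}$. If $k=2$ and $d=2$, it is generated by $\partial(DU^2D-UD^2U)$. If $k\ge3$, the denominator contains $p_{-1}p_0(p_{-2},p_{-1},p_0,p_1)\Fa^{k-3}$, which is the whole numerator.
\end{proof}

\begin{Proposition}\label{prop:large}
Let $d\ge3$ and $K=\CK^e\cap F^e$. Then $(K/\dec K)_v\ne0$ for $h=d$ and every $k\ge1$. In particular, $K$ is not a finitely generated ideal of $F^e$.
\end{Proposition}

\begin{proof}
Let $w=U(UD)^{k-1}U^{d-1}$. Then $m(w)=p_1^{k-1}$, and the segments $-1,\ldots,d$ touch $w$. By \eqref{eq:rec},
\[
r=\sum_{s=0}^{d+1}(-1)^s\qbin{d+1}{s}w^{(d-s)}
\]
belongs to $K$. Only $w^{(-1)}=DUw$ begins with $D$, so $\partial r=\pm p_{-1}p_1^{k-1}$.

Let $\bar S=S/(p_0,p_2,p_3,\ldots,p_{d-1})$. This is a polynomial ring in $p_{-1},p_1$, and also a polynomial ring in $p_1,p_d$. Hence $\partial r$ is not divisible by $p_{-1}p_d$ in $\bar S$. It remains to show that $\partial x$ is divisible by $p_{-1}p_d$ in $\bar S$ for every $x\in(\dec K)_v$.

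If $x\in UK+DK$, then $\partial x=0$. If $x\in KD$, then $\partial x\in J_{DD}\subset p_{-1}p_dS$. Finally let $x\in KU$. Then $\partial x$ is a $\K$-linear combination of elements $m(w')$, where $w'$ begins and ends with $U$. If such an $m(w')$ is nonzero in $\bar S$, the walk crosses each of the segments $0,2,\ldots,d-1$ exactly once. As $d\ge3$, this list contains the segments $0$ and $d-1$, which are crossed in the first and last steps. In between, the walk stays in $[1,d-1]$, and so $m(w')=p_1^k$. Thus the image of $\partial x$ in $\bar S$ lies in $\K p_1^k$. It is also divisible by $p_{-1}$, because $\partial x\in J_D$. Therefore it is zero.
\end{proof}

For generic $q$ we can list the infinitely many relations.

\begin{Proposition}\label{prop:general}
Suppose that $q$ is not a root of unity, or that $q=\pm1$ and $\operatorname{char}\K=0$. For every $d\ge1$, the ideal $\CK^e$ is spanned over $S$ by the following elements:
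\begin{enumerate}[{\rm (i)}]
\item $w-w'$, where $w$ and $w'$ cross each segment the same number of times;
\item $p_c\,w^{(c')}-p_{c'}\,w^{(c)}$, where $c$ and $c'$ touch $w$;
\item $\sum_{s=0}^{d+1}(-1)^s\qbin{d+1}{s}w^{(c-s)}$, where $c-d-1,\ldots,c$ touch $w$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The hypothesis implies that no nonzero power of $\theta_e$ is a scalar. Since each $p_c$ is a cyclic vector, no two labels are proportional.

Let $I$ be an interval with integer endpoints, of length $|I|\ge0$. Call a monomial $M$ in indeterminates $z_c$ \emph{connected} if the union of $I$ and the segments $c$ with $z_c\mid M$ is an interval. We call this interval the \emph{range} of $M$. Let $N(I,k)$ be the $S$-module generated by symbols $[M]$, for $M$ connected of degree $k$, with relations
\begin{equation}\label{eq:N}
p_c[z_{c'}M']=p_{c'}[z_cM'],\qquad\qquad\sum_c\lambda_c[z_cM']=0\quad\text{if }\sum_c\lambda_cp_c=0.
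\end{equation}
Here $\lambda_c\in\K$, the monomial $M'$ is connected of degree $k-1$, and all the segments involved touch its range. If $I$ has endpoints $0$ and $h$, then $N(I,k)$ is the quotient of $\CF^e_v$ by (i)--(iii). So we must show that the map $m:N(I,k)\to S$ given by $z_c\mapsto p_c$ is injective. This is clear for $k=0$, so let $k\ge1$.

\emph{Step 1. If $|I|\ge d$, then $m:N(I,k)\to\Fa^k$ is an isomorphism.} Choose $d+1$ consecutive segments touching $I$. If $M$ has a factor $z_c$ with $c$ outside this set, take an outermost one. Then $M/z_c$ is connected, and the second relation replaces $z_c$ by a combination of the chosen variables. Hence the monomials in the chosen variables generate $N(I,k)$. Among them, the first relation gives the usual presentation of $\Fa^k$.

\emph{Step 2.} Now let $|I|<d$, and put $\rho=\min(d-|I|,k)$. Let $N'$ be the submodule generated by the monomials whose range has length at least $|I|+\rho$. We show that $m$ is injective on $N'$.

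Let $x_1,x_2,\ldots$ and $y_1,y_2,\ldots$ be the labels met on leaving $I$ to the left and to the right. For $0\le a\le\rho$, let $I_a$ be $I$ extended by $\rho-a$ segments on the left and $a$ segments on the right, and put $g_a=x_1\cdots x_{\rho-a}\,y_1\cdots y_a$. Multiplication by the variables of the added segments defines a map $N(I_a,k-\rho)\to N'$. Its source is $\Fa^{k-\rho}$, by Step 1 or because $k=\rho$. Together these maps give a surjection $\bigoplus_a\Fa^{k-\rho}\to N'$, whose composite with $m$ is $(s_a)\mapsto\sum s_ag_a$.

If $\sum_{a\le b}s_ag_a=0$ and $b\ge1$, then $x_{\rho-b+1}$ divides $s_b$. By induction on $b$, the syzygies of the $g_a$ are generated by
\[
y_{a+1}g_a=x_{\rho-a}g_{a+1}.
\]
For $k=\rho$ these hold in $N'$ by \eqref{eq:N}. For $k>\rho$, the syzygies with entries in $\Fa^{k-\rho}$ are sums of their multiples by elements $s\in\Fa^{k-\rho-1}$. Both sides of such a multiple map to the image in $N'$ of $s\in N(I_a\cup I_{a+1},k-\rho-1)$, so they agree.

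\emph{Step 3. The kernel of $m$ lies in $N'$.} Let $\sum r_M[M]$ be in the kernel. Among the monomials with $r_M\ne0$, choose a range $I'$ of minimal length, and suppose that $|I'|<|I|+\rho$. Let $b,b'$ be the two segments just outside $I'$. Each of these monomials whose range is not $I'$ is divisible by $z_b$ or $z_{b'}$. Hence
\[
\sum_{M\text{ of range }I'}r_M\,m(M)\in(p_b,p_{b'}).
\]
The monomials of range $I'$ are the product of the variables of $I'\setminus I$ with an arbitrary monomial of degree $k-|I'|+|I|\ge1$ in the variables of $I'$. The labels of $b$, $b'$ and the segments of $I'$ are linearly independent, since there are at most $d+1$ of them. So the first relation in \eqref{eq:N} lets us assume that $r_M\in(p_b,p_{b'})$ for all $M$ of range $I'$. Write $M=z_cM'$, with $M'$ still of range $I'$. Then $p_b[M]=p_c[z_bM']$, and $z_bM'$ has a longer range. The same holds for $b'$. Repeating this, we arrive at an element of $N'$.
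\end{proof}

\section{Presentation of the algebras}\label{sec:presentation}

We regard an extension as an element of $\tA$ by choosing a word in each class.

\begin{Theorem}\label{thm:main}
Let $A=\CT_{q,\mu}(C)=\tA/\CI$.
\begin{enumerate}[{\rm (a)}]
\item If $a_{ij}\le-3$ for some $i,j$, then $A$ is not finitely presented.
\item Suppose that $\Ga$ is a forest. If some $a_{ij}\le-3$, suppose also that $q$ is as in Proposition \ref{prop:general}. Then $\CI$ is generated by the following elements and their images under $\ast$:
\begin{itemize}
\item the commutators $[X_i,X_j]$ with $a_{ij}=0$;
\item the reduced extensions of \eqref{eq:d1}, for the edges with $d_e=1$;
\item the reduced extensions of \eqref{eq:d1} and \eqref{eq:d2}, for the edges with $d_e=2$;
\item the reduced extensions of the elements in Proposition \ref{prop:general}, for the edges with $d_e\ge3$.
\end{itemize}
\item If $\Ga$ is a forest, then $A$ is finitely presented if and only if $a_{ij}\ge-2$ for all $i,j$.
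\end{enumerate}
\end{Theorem}

\begin{proof}
(a) If $\CI$ is finitely generated, so is the ideal $\CK\cap F$ of $F$, by Proposition \ref{prop:I-and-K}(b). This ideal is graded. Its image under the map $F\to F^e$ that kills the letters outside $e=\{i,j\}$ is therefore $\CK^e\cap F^e$. This contradicts Proposition \ref{prop:large}.

(b) Propositions \ref{prop:small} and \ref{prop:general} give generators of each $\CK^e$. By Proposition \ref{prop:glue}, their reduced extensions and the commutators generate $\CK$. Now apply Proposition \ref{prop:I-and-K}(a).

(c) This follows from (a) and (b), since each element has finitely many reduced extensions.
\end{proof}

\begin{Corollary}\label{cor:ADE}
Suppose that $\Ga$ is a forest and that $a_{ij}\in\{0,-1\}$ for $i\neq j$. Then $\CI$ is generated by the following elements and their images under $\ast$:
\begin{enumerate}[{\rm (i)}]
\item $X_iX_j-X_jX_i$, for $a_{ij}=0$;
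\item $H_{ij}X_iX_j-\mu_{ij}H_{ji}X_jX_i$, for $a_{ij}=-1$ and $i<j$;
\item $X_jX_LX_jX_i-(q+q^{-1})X_jX_LX_iX_j+X_iX_jX_LX_j$, for $a_{ij}=-1$ and every set $L$ of neighbors of $j$ other than $i$, where $X_L=\prod_{l\in L}X_l$.
\end{enumerate}
\end{Corollary}

\begin{proof}
In a reduced extension, if a letter occurs at most once, then none of the letters beyond it occurs. So $p_0DU-p_{-1}UD$, which is (ii), has no reduced extension other than itself. In a reduced extension of $\mathsf{S}_{ji}$, the projection to $\{j,l\}$ is $jj$ or $jlj$ for each neighbor $l\ne i$ of $j$, and no further letters occur. This gives (iii).
\end{proof}

\begin{Example}
The quantum Serre relations are (i) and the case $L=\emptyset$ of (iii). In type $A_3$, one of the new relations is
\[
X_2X_3X_2X_1-(q+q^{-1})X_2X_3X_1X_2+X_1X_2X_3X_2=0.
\]
Under Lemma \ref{lem:words}, the left hand side is $\mathsf{S}_{21}\otimes X_2X_3X_2$.
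\end{Example}

\begin{Example}\label{ex:rank-two}
Let $n=2$. Then $t'=1$ in \eqref{eq:exch}. By that identity and its counterpart obtained from $X_jX_i^sY_jX_j$, the elements of \eqref{eq:d1} and \eqref{eq:d2} with nonconstant coefficients already vanish in $\tA$. In type $A_2$ we recover Hartwig's result that the Serre relations suffice. In type $A_1^{(1)}$ one adds
\[
X_1X_2^2X_1=X_2X_1^2X_2,\qquad Y_1Y_2^2Y_1=Y_2Y_1^2Y_2.
\]
For $a_{12}\le-3$ no finite set of relations suffices.
\end{Example}

\section{On the quantum Serre relations}\label{sec:conj}

\begin{Theorem}\label{thm:conj}
Let $C$ be any symmetric generalized Cartan matrix, and let $\K$, $q$ and $\mu$ be arbitrary.
\begin{enumerate}[{\rm (a)}]
\item The maps $\varphi_\pm$ are injective if and only if every component of $C$ has type $A_1$ or $A_2$.
\item The quantum Serre relations generate $\CI$ if and only if $C$ has type $A_2$ or $(A_1)^n$.
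\end{enumerate}
\end{Theorem}

\begin{proof}
(a) Suppose that every component has type $A_1$ or $A_2$. Then only $L=\emptyset$ occurs in Corollary \ref{cor:ADE}. The map $\ep$ kills the elements (ii) and all the starred generators. So $\CK\cap F=\ep(\CI)$ is generated by the Serre elements, and $\varphi_+$ is injective.

Otherwise one of the three cases below occurs. In the last two we use the bound
\begin{equation}\label{eq:bound}
\dim\varphi_+(U^+_v)\le\prod_{e=\{i,j\}}\dim\Sym^{\min(v_i,v_j)}V_e,
\end{equation}
which follows from Proposition \ref{prop:model}.

\emph{Case 1: $a_{ij}\le-2$ for some $i,j$.} The element $X_iX_j^2X_i-X_jX_i^2X_j$ is killed by $m$. It is nonzero in $U^+$, because no Serre element has degree at most $2\Be_i+2\Be_j$.

\emph{Case 2: $a_{ij}=a_{jl}=-1$ and $a_{il}=0$ for some $i,j,l$.} Let $v=\Be_i+2\Be_j+\Be_l$. By Lemma \ref{lem:words} for the path on $i,j,l$, we have $\dim P_v=9$. The kernel of $P_v\to U^+_v$ is spanned by $X_l\mathsf{S}_{ji}$, $\mathsf{S}_{ji}X_l$, $X_i\mathsf{S}_{jl}$ and $\mathsf{S}_{jl}X_i$. So $\dim U^+_v\ge5$, while the bound \eqref{eq:bound} is $4$.

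\emph{Case 3: $a_{ij}=a_{jl}=a_{il}=-1$ for some $i,j,l$.} Let $v=2\Be_i+2\Be_j+\Be_l$, so that $\dim F_v=30$. In this degree the Serre ideal is spanned by six multiples of each of $\mathsf{S}_{ij},\mathsf{S}_{ji}$ and three multiples of each of $\mathsf{S}_{il},\mathsf{S}_{jl}$. Eight of these eighteen elements lie in $X_lW+WX_l$, where $W$ is the component of the Serre ideal of degree $2\Be_i+2\Be_j$. The six words of that degree span a space of dimension three in $A$, so $\dim W\le3$. Hence $\dim U^+_v\ge30-10-6=14$, while the bound \eqref{eq:bound} is $12$.

(b) In types $(A_1)^n$ and $A_2$ the Serre relations generate $\CI$, by Corollary \ref{cor:ADE} and Example \ref{ex:rank-two}. Conversely, suppose that they generate $\CI$. Applying $\ep$, we see that $\varphi_+$ is injective. By (a), every component has type $A_1$ or $A_2$. It remains to exclude the case where $n\ge3$ and $\Ga$ has an edge $\{i<j\}$.

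Let $\mathfrak{z}\subset R$ be the $\si$-stable ideal generated by the $V_e$ with $d_e=0$. Every vertex has at most one neighbor and $n\ge3$, so every $t_l$ lies in $\mathfrak{z}$. Sending all $Y_l$ to zero therefore defines a homomorphism
\[
\tA\longrightarrow(R/\mathfrak{z})\otimes U^+,
\]
where the target has the multiplication determined by $X_lr=\si_l(r)X_l$. This map kills all the Serre elements and their images under $\ast$. It does not kill $p_0X_iX_j-p_{-1}X_jX_i\in\CI$, because $p_0\notin\mathfrak{z}$ and $X_iX_j$, $X_jX_i$ are linearly independent in $U^+$. This is a contradiction.
\end{proof}

\end{document}
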